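\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Convergence of the $\frac1N$ expansion for GUE via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kopelevitch's theorem: the $1/N$ expansion of a mean linear statistic of the GUE converges if the test function is entire, of order two and of finite type $\sigma$. For a monomial all the terms of the expansion are nonnegative, so Fubini's theorem allows us to sum over the Taylor series of the test function. The argument gives absolute convergence for every $N>2\sigma$, and this threshold is optimal.
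\end{abstract}

\section{Introduction}

Let $X_N$ be an $N\times N$ matrix from the Gaussian Unitary Ensemble (GUE). Thus $X_N$ is hermitian, and the variables $X_{jj}$, $\sqrt2\,\Re X_{jk}$, $\sqrt2\,\Im X_{jk}$ $(j<k)$ are independent centered Gaussians of variance $1/N$. Its mean eigenvalue density $p_N$ satisfies
\[
\frac1N\,\mathbb{E}\{\mathrm{Tr} f(X_N)\}=\int_\R f(t)p_N(t)\dd t
\]
whenever $fp_N$ is integrable. The only fact about random matrices that we use without proof is the classical formula
\begin{equation}\label{density}
p_N(t)=\frac1{\sqrt N}\sum_{k=0}^{N-1}\psi_k\big(\sqrt N\,t\big)^2 ,
\end{equation}
where $\psi_k$ are the Hermite functions of Appendix~\ref{Hermite} (see \cite[Section 3.2]{AGZ}). In particular, $p_N(t)$ is a polynomial multiplied by $e^{-Nt^2/2}$.

By Wigner's theorem \cite{W}, the measures $p_N(t)\dd t$ tend to the semicircle law. Ercolani and McLaughlin \cite{EM} obtained corrections of all orders: for smooth $f$ of polynomial growth there is an asymptotic expansion
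\begin{equation}\label{series}
\int_\R f(t)p_N(t)\dd t\sim\sum_{k=0}^\infty\frac{\alpha_k(f)}{N^{2k}},\qquad N\to\infty .
\end{equation}
Haagerup and Thorbj\o rnsen \cite{HT} derived \eqref{series} from a differential equation for $p_N$. They expressed the coefficients through a single linear operator $T$, which we recall in Section~\ref{Def}:
\begin{equation}\label{alpha}
\alpha_k(f)=\frac1{2\pi}\int_{-2}^2[T^kf](t)\sqrt{4-t^2}\dd t .
\end{equation}

Kopelevitch \cite[Theorem 1]{K} proved that \eqref{series} is a convergent expansion for entire functions of order two and finite type, that is, for entire $f$ with
\[
\sigma_f=\limsup_{|z|\to\infty}\frac{\log|f(z)|}{|z|^2}<\infty ,
\]
as soon as $N$ exceeds an unspecified threshold $N_0(\sigma_f)$. Naprienko \cite{N} later used this theorem as an input in his study of the orthogonal and symplectic ensembles. The proof in \cite{K}, which is the only one known to us, estimates the remainder $N^{-2m}\int [T^mf]\,p_N$. It expands $f$ in Gegenbauer polynomials, finds the decay of the coefficients, and shows that $T$ is bounded in a matching weighted norm. It then controls integration against $p_N$ in that norm, using pointwise bounds on the Gegenbauer polynomials and a tail bound for the largest eigenvalue.

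Our aim is to show that these estimates can be avoided. Harer and Zagier \cite{HZ} showed that the moments of $p_N$ are polynomials in $N^{-2}$ whose coefficients count gluings of a polygon, and are therefore nonnegative. So if $f=\sum a_nt^n$ and we expand every moment in powers of $N^{-2}$, the absolute values of the terms of the resulting double series add up to at most $\int\sum|a_n||t|^n\,p_N(t)\dd t$. The Gaussian decay of $p_N$ makes this integral finite, and the order of summation may be exchanged. (For $f(t)=e^{st}$ a different rearrangement, based on an explicit formula for the Laplace transform of $p_N$, appears in \cite[Section 2.3]{K}.)

In Section~\ref{ODE} we prove the known differential equation for $p_N$, to keep the paper self-contained. In Section~\ref{Operator} we compute $T$ on monomials by a two-term recursion. This gives both the positivity just mentioned and the fact that $\alpha_k$ can be applied to a Taylor series term by term. In Section~\ref{Proof} we exchange the sums and obtain Kopelevitch's theorem with $N_0(\sigma_f)=2\sigma_f$:

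\begin{Thm}\label{main}
Let $f$ be an entire function with $\sigma_f<\infty$. For every positive integer $N>2\sigma_f$,
\begin{equation}\label{maineq}
\frac1N\,\mathbb{E}\{\mathrm{Tr} f(X_N)\}=\int_\R f(t)p_N(t)\dd t
=\frac1{2\pi}\sum_{k=0}^\infty\frac1{N^{2k}}\int_{-2}^2[T^kf](t)\sqrt{4-t^2}\dd t ,
\end{equation}
where the integral over $\R$ and the series converge absolutely.
\end{Thm}

\begin{rmk}
The threshold cannot be lowered. For $f(t)=e^{\sigma t^2}$ and $N\le2\sigma$, both the integral and the series diverge; see the end of Section~\ref{Proof}.
\end{rmk}

\section{A differential equation for the density}\label{ODE}

The following equation is due to G\"otze and Tikhomirov \cite[Lemma 2.1]{GT}. As noted in \cite{FRS}, an equivalent one was found earlier by Lawes and March \cite{LM}. Like Naprienko \cite{N}, we derive it directly from identities for the Hermite functions.

\begin{Lemma}\label{odelemma}
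The density satisfies $N^{-2}p_N'''(t)+(4-t^2)p_N'(t)+tp_N(t)=0$.
\end{Lemma}

\begin{proof}
Put $\rho=\sum_{k<N}\psi_k^2$, $a=\psi_N$ and $b=\psi_{N-1}$, as functions of $x$. Adding the two expressions for $\psi_k'$ in \eqref{ladder} gives
\[
(\psi_k^2)'=\sqrt k\,\psi_{k-1}\psi_k-\sqrt{k+1}\,\psi_k\psi_{k+1},
\]
so the sum for $\rho'$ telescopes. Also by \eqref{ladder}, $a'=\sqrt N\,b-\frac x2a$ and $b'=\frac x2b-\sqrt N\,a$. Hence
\[
\rho'=-\sqrt N\,ab,\qquad \rho''=N(a^2-b^2),\qquad \rho'''=-4N\rho'-xN(a^2+b^2).
\]
The functions $N(a^2+b^2)$ and $\rho-x\rho'$ both have derivative $-x\rho''$ and vanish at infinity, so they are equal. Therefore $\rho'''+(4N-x^2)\rho'+x\rho=0$. Substituting $x=\sqrt N\,t$ and using \eqref{density} proves the lemma.
\end{proof}

\section{The operator $T$}\label{Operator}

\subsection{Definition}\label{Def}

We follow \cite{HT}. Let
\[
[Lu](t)=(t^2-4)u'(t)+3tu(t).
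\]
Multiplying the equation of Lemma~\ref{odelemma} by a polynomial $u$ and integrating by parts, we get
\begin{equation}\label{parts}
\int_\R [Lu](t)\,p_N(t)\dd t=\frac1{N^2}\int_\R u'''(t)\,p_N(t)\dd t .
\end{equation}
Recall from \eqref{alpha} that $\alpha_0(f)$ is the mean of $f$ under the semicircle law. Define $Sf$ as the smooth solution on $\R$ of
\begin{equation}\label{defS}
L[Sf]=f-\alpha_0(f),\qquad\text{and set}\qquad Tf=(Sf)''' .
\end{equation}
We construct $Sf$ for all entire $f$ below. For uniqueness, note that for smooth $u$
\begin{equation}\label{factor}
\big(|4-t^2|^{3/2}u(t)\big)'=\operatorname{sgn}(t^2-4)\,|4-t^2|^{1/2}\,[Lu](t).
\end{equation}
If $Lu=0$, then $|4-t^2|^{3/2}u$ is constant and vanishes at $t=2$, so $u=0$. Thus $Sf$ is unique, and $S$ and $T$ are linear. Integrating \eqref{factor} over $[-2,2]$ also shows that $\alpha_0(Lu)=0$ for every smooth $u$.

\subsection{The action on monomials}

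\begin{Lemma}\label{monomials}
For each $n\ge0$ the solution $s_n=S[t^n]$ exists. It is a polynomial of degree less than $n$ with nonnegative coefficients, and $s_n(r)\le r^n$ for $r\ge2$.
\end{Lemma}

\begin{proof}
Define polynomials $s_n$ by
\[
s_0=0,\qquad s_1=\frac13,\qquad s_{n+1}=\frac{t^n+4n\,s_{n-1}}{n+3}\quad(n\ge1).
\]
The claims about the degree and the coefficients are immediate by induction. So is the bound, since for $r\ge2$
\[
s_{n+1}(r)\le\frac{r^n+4n\,r^{n-1}}{n+3}\le\frac{1+n}{n+3}\,r^{n+1}.
\]
It remains to check \eqref{defS}. We have $t^n-Ls_n=0$ for $n=0,1$. For $n\ge1$, the identity $L[t^n]=(n+3)t^{n+1}-4n\,t^{n-1}$ gives
\[
t^{n+1}-Ls_{n+1}=\frac{4n}{n+3}\big(t^{n-1}-Ls_{n-1}\big).
\]
Hence $t^n-Ls_n$ is a constant for every $n$. As $\alpha_0(Ls_n)=0$, this constant is $\alpha_0(t^n)$.
\end{proof}

We can now recover the positivity in the Harer--Zagier expansion, with the coefficients written in the form \eqref{alpha}.

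\begin{cor}\label{moments}
For all $n,k\ge0$ we have $\alpha_k(t^n)\ge0$, and for all $N\ge1$
\[
\int_\R t^np_N(t)\dd t=\sum_{k\ge0}\frac{\alpha_k(t^n)}{N^{2k}} ,
\]
with only finitely many nonzero terms.
\end{cor}

\begin{proof}
For a polynomial $g$, taking $u=Sg$ in \eqref{parts} yields
\[
\int_\R g(t)p_N(t)\dd t=\alpha_0(g)+\frac1{N^2}\int_\R[Tg](t)\,p_N(t)\dd t
\]
(compare \cite[Theorem 3.5]{HT}). Iterate this, starting from $g=t^n$. Since $T$ lowers the degree, the iteration terminates and gives the stated sum.

By Lemma~\ref{monomials}, $S$ preserves the set of polynomials with nonnegative coefficients. So does differentiation, and therefore $T^k[t^n]$ belongs to this set. The semicircle law is symmetric, so all its moments are nonnegative. Thus $\alpha_k(t^n)=\alpha_0(T^k[t^n])\ge0$.
\end{proof}

\subsection{Extension to entire functions}

For an entire function $f(z)=\sum_n a_nz^n$ write $M_f(r)=\max_{|z|\le r}|f(z)|$. Cauchy's inequality $|a_n|\le M_f(r+1)/(r+1)^n$ and the geometric series give
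\begin{equation}\label{cauchy}
\sum_{n=0}^\infty|a_n|r^n\le(r+1)M_f(r+1),\qquad r\ge0 .
\end{equation}

\begin{Lemma}\label{termwise}
The operators $S$ and $T$ map entire functions to entire functions, and are continuous with respect to locally uniform convergence in $\mathbb{C}$. In particular, for every entire $f=\sum_n a_nz^n$ and every $k\ge0$,
\[
\alpha_k(f)=\sum_{n=0}^\infty a_n\,\alpha_k(t^n).
\]
\end{Lemma}

\begin{proof}
For $r\ge2$ and $|z|\le r$, Lemma~\ref{monomials} gives $|s_n(z)|\le s_n(r)\le r^n$. So $u=\sum_n a_ns_n$ converges locally uniformly to an entire function. Differentiating term by term,
\[
Lu=\sum_n a_n\big(t^n-\alpha_0(t^n)\big)=f-\alpha_0(f),
\]
that is, $u=Sf$. By \eqref{cauchy}, $M_{Sf}(r)\le(r+1)M_f(r+1)$ for $r\ge2$, so $S$ is continuous. Differentiation of entire functions is continuous as well, and hence so are $T$ and $\alpha_k=\alpha_0\circ T^k$. The last claim follows by applying $\alpha_k$ to the Taylor polynomials of $f$.
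\end{proof}

\begin{rmk}
In \cite{K}, $T$ is defined on polynomials by \eqref{defS} and extended by continuity in certain weighted norms. Convergence in those norms implies locally uniform convergence, so by Lemma~\ref{termwise} that extension agrees with the operator used here.
\end{rmk}

\section{Proof of Theorem~\ref{main}}\label{Proof}

Write $f(z)=\sum_n a_nz^n$, and choose $\sigma>0$ with $\sigma_f<\sigma<N/2$. Then $M_f(r)\le Ce^{\sigma r^2}$ for some $C$ and all $r\ge0$. Since $p_N(t)$ is a polynomial multiplied by $e^{-Nt^2/2}$, inequality \eqref{cauchy} gives
\begin{equation}\label{dom1}
A_N:=\int_\R\sum_{n}|a_n||t|^n\,p_N(t)\dd t\le C\int_\R(|t|+1)\,e^{\sigma(|t|+1)^2}p_N(t)\dd t<\infty .
\end{equation}
In particular $fp_N$ is integrable, which gives the first equality in \eqref{maineq}. By Corollary~\ref{moments} the numbers $\alpha_k(t^n)$ are nonnegative, and therefore
\begin{equation}\label{dom2}
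\sum_{n,k}\left|\frac{a_n\,\alpha_k(t^n)}{N^{2k}}\right|=\sum_n|a_n|\int_\R t^np_N(t)\dd t\le A_N .
\end{equation}
By \eqref{dom1} we may integrate the Taylor series term by term, and by \eqref{dom2} we may exchange the sums over $n$ and $k$:
\begin{equation}\label{fubini}
\int_\R f(t)p_N(t)\dd t=\sum_n a_n\sum_k\frac{\alpha_k(t^n)}{N^{2k}}
=\sum_k\frac1{N^{2k}}\sum_n a_n\,\alpha_k(t^n)=\sum_k\frac{\alpha_k(f)}{N^{2k}} .
\end{equation}
The last equality is Lemma~\ref{termwise}, and the last series converges absolutely by \eqref{dom2}. In view of \eqref{alpha}, this is \eqref{maineq}. \qed

\begin{rmk}[Optimality]
Let $f(t)=e^{\sigma t^2}$ with $\sigma>0$, so that $\sigma_f=\sigma$. All the $a_n$ are nonnegative, so by Tonelli's theorem \eqref{fubini} holds in $[0,\infty]$ for every $N\ge1$. The term $k=0$ of \eqref{density} shows that $p_N(t)\ge(2\pi N)^{-1/2}e^{-Nt^2/2}$. Hence both ends of \eqref{fubini} are infinite when $N\le2\sigma$.
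\end{rmk}

\begin{rmk}[Rate of convergence]
Let $N\ge N_1>2\sigma_f$ be positive integers. Lemma~\ref{termwise} and \eqref{dom2}, with $N_1$ in place of $N$, give $\sum_k|\alpha_k(f)|N_1^{-2k}\le A_{N_1}$. Consequently, for every $m\ge0$,
\[
\left|\int_\R f(t)p_N(t)\dd t-\sum_{k<m}\frac{\alpha_k(f)}{N^{2k}}\right|\le A_{N_1}\left(\frac{N_1}{N}\right)^{2m}.
\]
\end{rmk}

\begin{appendices}
\section{Hermite functions}\label{Hermite}

The Hermite polynomials and the Hermite functions are
\[
H_k(x)=(-1)^ke^{x^2/2}\frac{\mathrm{d}^k}{\mathrm{d}x^k}e^{-x^2/2},\qquad
\psi_k(x)=\frac{H_k(x)\,e^{-x^2/4}}{(k!\sqrt{2\pi})^{1/2}},
\]
with the convention $H_{-1}=\psi_{-1}=0$. Differentiating the definition gives $H_k'=xH_k-H_{k+1}$. The Leibniz rule for the $k$-th derivative of $xe^{-x^2/2}$ gives $H_{k+1}=xH_k-kH_{k-1}$, so also $H_k'=kH_{k-1}$. In terms of $\psi_k$, these two formulas for $H_k'$ are the standard relations
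\begin{equation}\label{ladder}
\psi_k'=\frac x2\,\psi_k-\sqrt{k+1}\,\psi_{k+1}=\sqrt k\,\psi_{k-1}-\frac x2\,\psi_k .
\end{equation}
\end{appendices}

\end{document}
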